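\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\newcommand{\Decide}{\textup{\textsc{Decide}}}
\newcommand{\algA}{\mathbf{A}}
\newcommand{\cM}{\mathcal{M}}

\title{Deciding the existence of $G$-invariant terms in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a permutation group $G\leq\Sym(n)$, a $G$-term of an algebra is an $n$-ary term operation that does not change when its variables are permuted by $G$. Kazda and Kompatscher gave a polynomial time test for $G$-terms when $G$ is a direct product of regular groups. They showed that the local-global property behind their test fails for symmetric terms of arity at least $3$, and asked how hard it is to decide these and the remaining $G$-terms.

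We prove that for \emph{every} finite permutation group $G$ the existence of a $G$-term in a finite algebra can be decided in polynomial time. The algebra need not be idempotent, and the algorithm computes the table of a $G$-term if there is one.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of a finite algebra, and of the constraint satisfaction problems (CSPs) associated with it, are expressed by Maltsev conditions. For a fixed Maltsev condition $\Sigma$, the problem $\Decide(\Sigma)$ asks whether a finite algebra, given by its operation tables, satisfies $\Sigma$. For strong Maltsev conditions this problem is in $\mathsf{EXPTIME}$, and Freese and Valeriote \cite{FV} and Horowitz \cite{Horowitz} showed that it is often $\mathsf{EXPTIME}$-complete.

The standard route to a polynomial time algorithm is the \emph{local-global property}: one proves that $\Sigma$ holds as soon as it can be satisfied on every set of boundedly many tuples \cite{FV,Horowitz,KV,Kazda}. Much less is known when this property fails. It fails for minority terms, which Kazda, Opr\v{s}al, Valeriote and Zhuk \cite{KOVZ} placed in $\mathsf{NP}$ for idempotent algebras by means of the subpower membership problem.

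Following a suggestion of Valeriote, Kazda and Kompatscher \cite{KK} studied the condition $\Sigma_G$ which states that some term is invariant under a permutation group $G\leq\Sym(n)$. Cyclic, symmetric and block-symmetric terms, which are basic tools in the theory of CSPs and promise CSPs, are all of this form. They proved the local-global property for direct products of regular groups. They also disproved it for $\Sym(n)$ with $n\geq3$, and for families of alternating, dihedral and block-symmetric groups. They left open the complexity of $\Decide(\Sigma_G)$ for general $G$, and asked in particular about symmetric terms \cite[Section 7]{KK}. We know of no published upper bound better than $\mathsf{EXPTIME}$, even for ternary symmetric terms in idempotent algebras.

In this paper we solve the problem for all groups: \emph{$\Decide(\Sigma_G)$ is in $\mathsf P$ for every finite permutation group $G$} (Theorem~\ref{thm:main}).

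A $G$-term is a fixed point of $G$ in the algebra of $n$-ary term operations; see \cite{CK} for a related view of symmetric terms. We shrink this algebra by retractions that commute with $G$, in the spirit of Mar\'oti's reductions for CSPs \cite{Maroti}. The main point is that a cube term blocker among the possible values of a fixed point always yields a further retraction, which can be found by a local-global argument. When no retraction is found, we can pass to a set that is closed under a cube operation and compute with compact representations. The input algebra itself need not have a cube term. The analysis uses a $G$-term throughout, but the algorithm only needs operations that agree with one on boundedly many tuples.

Section~\ref{sec:background} fixes the notation and recalls two facts about cube operations. Section~\ref{sec:edge} contains the algorithms for compact representations. In Section~\ref{sec:fixed} we give an algorithm that finds fixed points of group actions, and in Section~\ref{sec:main} we apply it to $G$-terms. Section~\ref{sec:discussion} lists open problems.

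\section{Background}\label{sec:background}

\subsection{Preliminaries}
We write $[n]=\{1,\dots,n\}$. A finite algebra $\algA$ has a finite universe $A$ and finitely many basic operations. Its size $\|\algA\|$ is $|A|$ plus the total size of its operation tables. The subuniverse generated by a set $X$ is $\Sg(X)$, and $\pr_I$ is the projection to the coordinates in $I$.

For $a\in A^n$, $t\colon A^n\to A$ and $g\in\Sym(n)$ let $a^g=(a_{g(1)},\dots,a_{g(n)})$ and $t^g(a)=t(a^g)$. We call $g$ a \emph{symmetry} of $t$ if $t^g=t$. For $G\leq\Sym(n)$, a term operation $t$ is a \emph{$G$-term on} $O\subseteq A^n$ if $t^g(a)=t(a)$ for all $g\in G$ and $a\in O$. It is a \emph{$G$-term} if this holds for $O=A^n$. The condition $\Sigma_G$ states that a $G$-term exists.

The \emph{diagonal} of an operation $f$ is $\hat f(x)=f(x,\dots,x)$, and $f$ is \emph{idempotent} if $\hat f=\id$. The \emph{star product} $f*f'$ is obtained by substituting copies of $f'$, with disjoint sets of variables, for the variables of $f$. For a self-map $\varphi$ of a set with at most $N$ elements and $\omega=N!$, the power $\varphi^\omega$ is a retraction onto its image. If $\varphi$ is bijective, then $\varphi^{-1}=\varphi^{\omega-1}$. These powers are computed by repeated squaring.

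\subsection{Computing in products}
Throughout, $D=D_1\times\dots\times D_k$ is a product of finite sets. An \emph{operation on $D$} always means a coordinatewise operation, given by tables $f_j\colon D_j^n\to D_j$. We usually omit the index $j$. A \emph{point} of such an operation is a pair $(j,z)$ with $z\in D_j^n$.

A list $\Lambda$ of operations \emph{$K$-interpolates} an operation $\rho$ if on every set of at most $K$ points some member of $\Lambda$ agrees with $\rho$. In this case $\rho$ preserves every relation of arity at most $K$ that is preserved by $\Lambda$.

Large subsets of $D$ will be given as follows.

\begin{definition}
A \emph{presentation} of $Q\subseteq D$ consists of finite algebras $\algA_0,\dots,\algA_k$ of the same signature, a list of generators of a subuniverse $R$ of their product, a set $A_0'\subseteq A_0$, and maps $h_j\colon A_j\to D_j$ for $j\in[k]$, such that
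\[
Q=\{h(r): r\in R,\ r_0\in A_0'\},\qquad\text{where } h(r)=(h_1(r_1),\dots,h_k(r_k)).
\]
\end{definition}

A presentation of $Q$ gives a presentation of $\varphi(Q)$ for every unary operation $\varphi$, by changing $h$. It also gives a presentation of $\{q\in Q:q_j=c\}$, by replacing $\algA_0$ with $\algA_0\times\algA_j$. We adopt three conventions.

\emph{Running time.} Let $N\geq2$ bound $k$ and all $|D_j|$ and $|A_j|$, and let $\ell\geq1$ bound the arities of the algebras $\algA_j$. Polynomial time means polynomial in $N^\ell$ and in the lengths of the lists in the input. All other arities are constants.

\emph{Local search.} The projection of a generated subuniverse to boundedly many coordinates can be computed in polynomial time, together with one full tuple for each of its elements. We simply close the generators under the operations and keep a tuple only if its projection is new.

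\emph{Carried coordinates.} Our algorithms obtain the tuples and operations they return by polynomially many compositions of given operations and tuples, including tuples $h(r)$ supplied by a presentation. So if the data have further coordinates, these can be \emph{carried} through the computation at polynomial cost. No test looks at them, and no identities are assumed or claimed on them.

\subsection{Cube operations}
Let $n\geq2$ and let $t$ be an operation whose variables $z_S$ are indexed by the nonempty sets $S\subseteq[n]$. For $l\in[n]$, let $t_l(x,y)$ be obtained by putting $z_S=y$ if $l\in S$, and $z_S=x$ otherwise. Then $t$ is an \emph{$n$-cube operation} if $t_l(x,y)=x$ for all $l,x,y$.

For $n$-tuples $b,c$, let $\chi_S(b,c)$ be the tuple that agrees with $c$ on $S$ and with $b$ elsewhere. Let $\emptyset\neq T_j\subseteq E_j\subseteq D_j$. A set $\Omega$ of operations on $D$ \emph{satisfies $L_n(T,E)$} if
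\[
b\in\Sg_\Omega\{\chi_S(b,c):\emptyset\neq S\subseteq[n]\}
\]
for all $j_1,\dots,j_n\in[k]$, all $b\in\prod_lT_{j_l}$ and all $c\in\prod_lE_{j_l}$. The next lemma is a one-sided form of Horowitz's local-global theorem for cube terms \cite{Horowitz}.

\begin{lemma}\label{lem:cube}
Let $\Omega$ be a list of operations that preserve every $E_j$ and whose diagonals fix every $T_j$ pointwise. If $\Omega$ satisfies $L_n(T,E)$, then we can compute in polynomial time an $\Omega$-term operation $t$ such that $t_l(b,c)=b$ for all $l\in[n]$, $j\in[k]$, $b\in T_j$ and $c\in E_j$.
\end{lemma}

\begin{proof}
Let $P$ be the disjoint union of the sets $T_j\times E_j$. For nonempty $P_1,\dots,P_n\subseteq P$ we compute a term whose $l$-th identity holds on $P_l$ for every $l$. If all $P_l$ are singletons, local search finds one.

Otherwise, by symmetry, let $|P_1|\geq2$ and $(b_0,c_0)\in P_1$. Recursively compute $t$ for the sets $P_1\setminus\{(b_0,c_0)\},P_2,\dots,P_n$. Then compute $t'$ for the sets
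\[
P_1'=\{(b_0,t_1(b_0,c_0))\},\qquad P'_l=\{(b,\hat t(c)):(b,c)\in P_l\}\quad(l\geq2).
\]
Define $u(z)=t'((w_S)_S)$, where
\[
w_S=\hat t(z_S)\ \text{ if }1\notin S,\qquad w_S=t\big((z_{S'\cup(S\setminus\{1\})})_{S'}\big)\ \text{ if }1\in S.
\]
For $(b,c)\in P_1$ we get $u_1(b,c)=t'_1(b,t_1(b,c))=b$. Now let $l\geq2$ and $(b,c)\in P_l$. In the evaluation of $u_l(b,c)$ we have $w_S=\hat t(c)$ if $l\in S$. If $l\notin S$, then $w_S$ is $\hat t(b)=b$ or $t_l(b,c)=b$. Hence $u_l(b,c)=t'_l(b,\hat t(c))=b$.

By induction the recursion has at most $\prod_l|P_l|\leq|P|^n$ leaves.
\end{proof}

Let $u$ be an idempotent $n$-ary operation that preserves every $E_j$. A \emph{blocker of $u$ in $E$} consists of sets $\emptyset\neq C\subsetneq B\subseteq E_j$ and a position $v\in[n]$, such that $u$ preserves $B$, and $u(z)\in C$ whenever $z\in B^n$ and $z_v\in C$. Blockers were introduced in \cite{MMM}. The following lemma is essentially due to Kearnes and Szendrei \cite{KS} and Kazda and Zhuk \cite{KZ}; we give a short version of the argument in \cite{KZ}.

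\begin{lemma}\label{lem:blocker}
If $u$ has no blocker in $E$, then $\{u\}$ satisfies $L_n(E,E)$.
\end{lemma}

\begin{proof}
Take a counterexample $b,c$ for which $\sum_l|B_l|$ is minimal, where $B_l=\Sg(b_l,c_l)$. Let $R$ be generated by the tuples $\chi_S(b,c)$ with $S\neq\emptyset$, so $b\notin R$. By idempotence we can close one coordinate at a time. Hence $R$ contains every tuple of $\prod_lB_l$ that agrees with $c$ somewhere.

Let $C_l=\{x\in B_l:\Sg(x,c_l)\neq B_l\}$. Since $b_l\neq c_l$, we have $c_l\in C_l$ and $b_l\notin C_l$. Consider $a\in\prod_lB_l$. If $a_l\in C_l$ for some $l$, then $a\in R$ by minimality. Otherwise $a\notin R$, for else $R$ would contain $\prod_l\{a_l,c_l\}$ and so all of $\prod_lB_l$.

As $(C_l,B_l)$ is not a blocker at position $l$, there is $z^l\in B_l^n$ with $z^l_l\in C_l$ and $u(z^l)\notin C_l$. The matrix with rows $z^1,\dots,z^n$ has all its columns in $R$, but its image under $u$ is not in $R$. This is a contradiction.
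\end{proof}

\section{Relations with an edge operation}\label{sec:edge}

For $d\geq2$, a \emph{$d$-edge operation} is a $(d+1)$-ary operation $e$ with
\[
e(y,y,x,\dots,x)=e(y,x,y,x,\dots,x)=x,\qquad e(x,\dots,x,y,x,\dots,x)=x,
\]
where in the last identity $y$ stands in any of the positions $4,\dots,d+1$. A variety has a $d$-cube term if and only if it has a $d$-edge term \cite[Theorem 2.12]{BIMMVW}. So for each $d$ there is a fixed term that turns every $d$-cube operation into a $d$-edge operation.

In this section $d$ is a constant, $e$ is a given $d$-edge operation on $D$, and $R\leq D$ means that $e$ preserves $R$.

\subsection{Compact representations}
The material of this subsection comes from \cite{BD,BIMMVW,IMMVW}. We include the arguments because $D$ is part of our input. Let $\kappa_{x_2,\dots,x_d}(x)=e(x_2,x,x_2,x_3,\dots,x_d)$, and define
\begin{gather*}
\nu(x_1,\dots,x_d)=\kappa^\omega_{x_2,\dots,x_d}(x_1),\qquad \delta(x,y)=\nu(y,x,\dots,x),\\
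m(x,y,z)=e(y,\kappa^{\omega-1}_{y,\dots,y}(z),x,\dots,x).
\end{gather*}
Then $m(x,y,y)=x$ and $m(x,x,y)=\delta(x,y)=\delta(x,\delta(x,y))$. Moreover $\nu(x,\dots,y,\dots,x)=x$ if the single $y$ is not in the first position.

A pair $(a,b)$ is a \emph{fork} of $R\leq D$ at $i$ if there are $r,r'\in R$ that agree before $i$ and have $r_i=a$, $r'_i=b$. It is a \emph{minority fork} if also $\delta(a,b)=b$. If $(a,b)$ is a fork, then $(a,\delta(a,b))$ is a minority fork, witnessed by $r$ and $\delta(r,r')$. Minority forks can be \emph{transferred}: if $r,r'$ witness the minority fork $(a,b)$ and $q\in R$ has $q_i=a$, then $m(q,r,r')$ agrees with $q$ before $i$ and has $b$ at $i$.

We say that a tuple is \emph{locally in $R$} if each of its restrictions to at most $d$ coordinates extends to an element of $R$.

\begin{lemma}\label{lem:extension}
Let $R\leq D_1\times\dots\times D_i$ and $(r,a)\in R$. If $(r,b)$ is locally in $R$ and $(a,\delta(a,b))$ is a fork of $R$ at $i$, then $(r,b)\in R$.
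\end{lemma}

\begin{proof}
Let $q=(r,a)$. By transfer, $q'=(r,\delta(a,b))\in R$. We show by induction on $I\subseteq[i-1]$ that some element of $R$ agrees with $(r,b)$ on $I\cup\{i\}$. For $|I|<d$ this is assumed. Otherwise choose distinct $i_1,\dots,i_d\in I$ and let $f_l\in R$ work for $I\setminus\{i_l\}$. Then
\[
e\big(\delta(q,f_1),\,q',\,\nu(f_1,\dots,f_d),\,f_3,\dots,f_d\big)
\]
works for $I$. Indeed, the first edge identity applies at $i$, the second at $i_1$, and the remaining ones at $i_3,\dots,i_d$. At the other coordinates in $I$ all arguments have the required value.
\end{proof}

A \emph{representation} of $R\leq D$ is a subset of $R$ that has the same projections to all sets of at most $d$ coordinates, and contains witnesses for all minority forks. We discard unneeded tuples, so representations have size $N^{O(1)}$. Applying Lemma~\ref{lem:extension} to $\pr_{[i]}$ of the generated subuniverse, for $i=1,\dots,k$, shows that a representation generates $R$. Hence a proper subuniverse of $R$ misses a minority fork or an element of a small projection. In particular, \emph{chains of subuniverses of $D$ have length $N^{O(1)}$}.

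\begin{lemma}\label{lem:pp}
Given representations of relations preserved by $e$, we can compute in polynomial time a representation of
\begin{enumerate}
\item the set of tuples in a given relation that have a given prefix;
\item any relation defined from the given ones by a given primitive positive formula.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the coordinates before $i$ are already constant, and that we impose $r_i=w_i$. Small projections are found by local search. For each minority fork $(a,b)$ at $l>i$, search for a tuple $q$ with $q_i=w_i$ and $q_l=a$, and transfer the fork to $q$ if it exists. The forks at $l\leq i$ are trivial.

(2) Products and projections to initial segments are immediate. It remains to impose an equation between two coordinates. Small projections are again found by local search. To test for a minority fork $(a,b)$ at $l$, search for a solution $q$ with $q_l=a$. Then fix the prefix of $q$ before $l$ by (1), and search for a solution with $b$ at $l$. By transfer, the choice of $q$ does not matter.
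\end{proof}

Part (1) also gives a membership test for represented relations.

\subsection{From presentations to representations}
We first test whether a presented set lies inside a represented one. The algebras in the presentation are arbitrary. The method resembles the saturation used to test equivalence of weighted tree automata \cite{Seidl}, with chains of subuniverses in place of chains of vector spaces.

\begin{lemma}\label{lem:inclusion}
Given a presentation of $Q\subseteq D$ and a representation of $W\leq D$, we can in polynomial time find an element of $Q\setminus W$ or confirm that $Q\subseteq W$. In the second case we obtain a polynomial time membership test for a subuniverse $\overline R\supseteq R$ of $\algA_0\times\dots\times\algA_k$, such that $h(r)\in W$ for all $r\in\overline R$ with $r_0\in A_0'$.
\end{lemma}

\begin{proof}
For $\gamma\in\prod_{j=1}^kD_j^{A_j}$ write $\gamma(r)=(\gamma_1(r_1),\dots,\gamma_k(r_k))$. For $S\subseteq R$ and $a\in A_0$ define
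\begin{align*}
C_a&=\{\gamma:\gamma(s)\in W\text{ for all }s\in S\text{ with }s_0=a\},\\
\overline S&=\{r\in A_0\times\dots\times A_k: r_0\in\pr_0S\text{ and }\gamma(r)\in W\text{ for all }\gamma\in C_{r_0}\}.
\end{align*}
The set $C_a$ is a relation of arity at most $N^2$, defined by at most $|S|$ constraints of the form $W$. By Lemma~\ref{lem:pp} we can compute a representation of it. To decide whether $r\in\overline S$, it suffices to check the maps $\gamma$ in the representation of $C_{r_0}$.

Start with $S=\emptyset$. As long as a generator of $R$, or a value of a basic operation on arguments from $S$, lies outside $\overline S$, add one such tuple to $S$. Each addition enlarges $\pr_0S$ or shrinks some $C_a$. By the bound on chains the process stops with $|S|\leq N^{O(1)}$, and it takes polynomial time.

We claim that $\overline S$ is then a subuniverse. Let $\pi$ be obtained from a basic operation by fixing all arguments but one, and suppose that $\pi(S)\subseteq\overline S$. Let $r\in\overline S$, $a=r_0$ and $a'=\pi_0(a)$. Some $s\in S$ has $s_0=a$, so $a'\in\pr_0S$. For $\gamma\in C_{a'}$, the inclusion $\pi(S)\subseteq\overline S$ gives $\gamma\circ\pi\in C_a$, and thus $\gamma(\pi(r))\in W$. Hence $\pi(\overline S)\subseteq\overline S$. The claim follows by replacing arguments from $S$ with arguments from $\overline S$, one at a time.

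So $R\subseteq\overline S$. If $h\in C_a$ for all $a\in A_0'$, take $\overline R=\overline S$. Otherwise some $s\in S$ has $s_0\in A_0'$ and $h(s)\notin W$, and we return $h(s)$.
\end{proof}

The next proposition covers the subpower membership problem for algebras with an edge term. That problem was posed in \cite{IMMVW} and shown to be in $\mathsf{NP}$ in \cite{Mayr,BMS}; see \cite{Wynne} for recent tractable cases. Those results do not suffice for our application, so we give a full proof.

\begin{proposition}\label{prop:generate}
Given a list of presented subsets of $D$, we can compute in polynomial time a representation of the subuniverse of $(D;e)$ generated by their union.
\end{proposition}

\begin{proof}
It suffices to treat an explicit list $X\subseteq D$. Indeed, we can then start with $X=\emptyset$ and use Lemma~\ref{lem:inclusion} to add elements outside $\Sg(X)$ until there are none. The bound on chains limits the number of rounds.

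Let $U=\Sg(X)$. Local search gives the small projections of $U$. We find the minority forks one coordinate at a time. Carrying the later coordinates, we may assume that we have witnesses at all coordinates before $k$, and so a representation of $P=\pr_{[k-1]}U$. Let $a\in\pr_kU$ and $\delta(a,b)=b$. Choose $q\in U$ with $q_k=a$, and let $w=(q_1,\dots,q_{k-1},b)$. By transfer, $(a,b)$ is a fork at $k$ if and only if $w\in U$. We will either generate $w$ or show that $w\notin U$.

For $0\leq i<k$ let $P_i$ be the set of tuples in $P$ that agree with $w$ on $[i]$. We keep a list $X_i$ of elements of $U$ that agree with $w$ on $[i]$, such that $\pr_{[k-1]}X_i$ contains a representation of $P_i$. Initial lists come from Lemma~\ref{lem:pp}(1) applied to $P$, carrying coordinate $k$. We include $X$ in $X_0$. Write $U_i=\Sg(X_i)$, so $U_0=U$.

For $i=k-1,\dots,0$ we try to compute a representation of some $W_i\leq D$ with
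\[
U_i\subseteq W_i\quad\text{and}\quad w\notin W_i.
\]
The set $U_{k-1}$ has at most $N$ elements. If it contains $w$, we have generated $w$. Otherwise put $W_{k-1}=U_{k-1}$.

Suppose that we have $W_{i+1}$. Present the set $\{r\in U_i:r_{i+1}=w_{i+1}\}$ by the algebras $(D_j;e)$, with a copy of coordinate $i+1$ as coordinate $0$. Apply Lemma~\ref{lem:inclusion} to this set and $W_{i+1}$. If it returns an element, add this element to $X_{i+1}$ and start again from $i=k-1$. This strictly enlarges $U_{i+1}$, so it happens only polynomially often.

Otherwise the lemma gives a membership test for some $V\leq D$ with $U_i\subseteq V$ and $w\notin V$. Let
\[
W_i=\{r\in V: (r_1,\dots,r_{k-1})\in P_i\text{ and $r$ is locally in }U_i\}.
\]
Then $U_i\subseteq W_i\leq D$, and $U_i$ and $W_i$ have the same small projections and the same projection to $[k-1]$. So for a representation of $W_i$ only the minority forks $(a',b')$ at $k$ are missing. By transfer we find these by taking any $r\in U_i$ with $r_k=a'$, and testing whether $(r_1,\dots,r_{k-1},b')\in W_i$.

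If we reach $W_0$, then $w\notin U$.
\end{proof}

Finally we need to impose unary constraints that $e$ may fail to preserve.

\begin{proposition}\label{prop:two}
Let $Q\leq D$ be given by a presentation, and let $T_j\subseteq D_j$. Suppose that we are given a second operation $e'$ that preserves $Q$ and every $T_j$, and is an edge operation on every $T_j$. Then we can in polynomial time find an element of $Q\cap\prod_jT_j$, or report that there is none.
\end{proposition}

\begin{proof}
Compute a representation of $Q$ with respect to $e$ by Proposition~\ref{prop:generate}. We compute representations with respect to $e'$ of the relations
\[
P_i=\pr_{[i]}Q\cap(T_1\times\dots\times T_i),
\]
stopping if one is empty. The set $P_1$ can be listed.

Given a representation of $P_{i-1}$, extend each of its members to an element of $\pr_{[i]}Q$ by Lemma~\ref{lem:pp}(1). Let $E$ be generated by these extensions under $e'$. Then $E\subseteq\pr_{[i]}Q$ and $\pr_{[i-1]}E=P_{i-1}$. The set $\Phi$ of all forks of $Q$ at $i$ is primitively positively definable from $Q$. So it can be computed, and it is preserved by $e'$. Hence $e'$ preserves
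\[
P'=\{(r,b): b\in T_i\text{, and there is $a$ with }(r,a)\in E\text{ and }(a,b)\in\Phi\}.
\]
For each fixed $b$, the generators of $E$ give a presentation of the corresponding part of $P'$. Thus Proposition~\ref{prop:generate}, applied to $e'$ on $T_1\times\dots\times T_i$, yields a representation of $P'$.

If $(r,b)\in P_i$, then $(r,a)\in E$ for some $a$, and $(a,b)\in\Phi$. So $P_i\subseteq P'$. By Lemma~\ref{lem:extension}, $P_i$ consists exactly of the tuples of $P'$ that are locally in $\pr_{[i]}Q$. This condition consists of polynomially many constraints of arity at most $d$, all preserved by $e'$. We impose them by Lemma~\ref{lem:pp}(2).

If $P_k\neq\emptyset$, choose one of its elements and generate it from the representation of $Q$ by Lemma~\ref{lem:pp}(1). This also supplies the carried coordinates.
\end{proof}

\section{Finding fixed points}\label{sec:fixed}

Let $\Gamma$ be a finite group. For a subset $Q$ of a $\Gamma$-set and $H\leq\Gamma$, we write $Q^H$ for the set of $H$-fixed elements of $Q$. An operation $f$ \emph{commutes with $H$} if $hf(z_1,\dots,z_n)=f(hz_1,\dots,hz_n)$ for all $h\in H$.

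\begin{definition}
An $n$-ary operation $\rho$ on a $\Gamma$-set is \emph{$H$-averaging} if
\begin{itemize}
\item[(A1)] $\rho$ commutes with $H$;
\item[(A2)] for every $v\in[n]$ there is a homomorphism $\theta\colon H\to\Sym(n)$ whose image consists of symmetries of $\rho$ and does not fix $v$;
\item[(A3)] for every $g\in\Gamma$, the operation $g\rho(g^{-1}z_1,\dots,g^{-1}z_n)$ arises from $\rho$ by permuting the variables.
\end{itemize}
\end{definition}

The smallest interesting case shows the idea of this section.

\begin{example}
Let $\Gamma=\{1,\alpha\}$, and let $s$ be a symmetric ternary operation on $D$ that commutes with $\alpha$. Every position is moved by a transposition, so $s$ is $\Gamma$-averaging. Let $Q\subseteq D$ be preserved by $s$ and $\alpha$, with $\pr_jQ=D_j$ for all $j$. For $q\in Q$ the map $y\mapsto s(y,q,\alpha q)$ preserves $Q$ and commutes with $\alpha$. If it is not injective, we may look for a fixed point in its image, which has smaller projections. If all these maps are injective, then $u(x,y,z)=s(x,\alpha y,z)$ is close to a Maltsev operation: both $u(x,y,y)$ and $u(y,y,x)$ are permutations in $x$.
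\end{example}

Our algorithm will not know the averaging operations, so they can only be used in the analysis. Let $\rho$ commute with $H$, let $\theta$ be an action of $H$ by symmetries of $\rho$, and let $L\leq H$ be the stabilizer of a position $v$. Choose representatives of the left cosets of $L$ in $H$, including $1$. Define the binary term $\rho[\theta,v](y,w)$ by substituting $hw$ at position $\theta(h)v$ for each representative $h$, and $y$ at all other positions. Note that position $v$ receives $w$.

\begin{lemma}\label{lem:move}
If $y$ is $H$-fixed and $w$ is $L$-fixed, then $\rho[\theta,v](y,w)$ is $H$-fixed.
\end{lemma}

\begin{proof}
The substituted tuple $z$ satisfies $hz_i=z_{\theta(h)i}$ for all $h\in H$ and all $i$. Hence $h\rho(z)=\rho^{\theta(h)}(z)=\rho(z)$.
\end{proof}

Next we combine such substitutions into a single term, in which every variable takes part in a two-valued substitution with a fixed result.

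\begin{lemma}\label{lem:cover}
Let $\Gamma\neq1$, and let $W$ be a $\Gamma$-set with an idempotent $H$-averaging operation $\sigma_H$ for every $1\neq H\leq\Gamma$. There is a term $t$ in the operations $\sigma_H$ and the elements of $\Gamma$, whose arity depends only on $\Gamma$ and the arities of the $\sigma_H$, with the following property. For all $b\in W^\Gamma$, $c\in W$ and every position $i$ of $t$, there is a tuple $z$ over $\{b,c\}$ with $z_i=c$ and $t(z)\in W^\Gamma$.
\end{lemma}

\begin{proof}
We first allow all translates of $c$ as entries. List the subgroups as $1=H_0,H_1,\dots,H_r=\Gamma$, in order of nondecreasing size. Let $u_0(x)=x$ and $u_l=\sigma_{H_l}*u_{l-1}$. Fix $b\in W^\Gamma$ and $c'\in W$, and put $E=\{b\}\cup\Gamma c'$. The set of values of $u_l$ on tuples over $E$ contains $b$, and by (A3) it is $\Gamma$-invariant.

We claim that for every position of $u_l$ and every $l'\leq l$, some tuple over $E$ with $c'$ in that position has an $H_{l'}$-fixed value. This is clear for $l=0$. Consider position $i$ in the $v$-th copy of $u_{l-1}$. If $l'<l$, take the tuple given by induction and repeat it in all copies. If $l'=l$, choose an action $\theta$ of $H_l$ that moves $v$, as in (A2). The stabilizer $L$ of $v$ occurs earlier in the list. So $u_{l-1}$ has an $L$-fixed value $w$ on a tuple with $c'$ in position $i$. Use this tuple in the $v$-th copy. In the other copies use tuples with the values $hw$ or $b$ required by $\sigma_{H_l}[\theta,v](b,w)$. The claim follows from Lemma~\ref{lem:move}.

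We now produce the translates from tuples over $\{b,c\}$. Let $n$ be the arity of $\sigma_\Gamma$. The map $x\mapsto\sigma_\Gamma(b,\dots,x,\dots,b)$, with $x$ in position $v$, commutes with $\Gamma$. It depends only on the orbit of $v$ under the symmetries of $\sigma_\Gamma$, and by (A2) each such orbit has at least two elements. Let $\mu_0$ be the star product of $|\Gamma|$ copies of $\sigma_\Gamma$. Its positions are sequences in $[n]^{|\Gamma|}$. Call two positions equivalent if they have the same sequence of orbits. Each class has at least $2^{|\Gamma|}$ elements, so we can label the positions $p$ by elements $g_p\in\Gamma$ in such a way that all labels occur in every class. Put $\mu(z)=\mu_0((g_pz_p)_p)$.

Let $c_p$ be the value of $\mu$ on the tuple with $c$ in position $p$ and $b$ elsewhere. Then $g_p^{-1}c_p$ depends only on the class of $p$. So every element of $\{b\}\cup\Gamma c_p$ is a value of $\mu$ on a tuple over $\{b,c\}$.

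Finally let $t=u_r*\mu$. For position $p$ in the $i$-th copy of $\mu$, apply the claim to $c'=c_p$ and position $i$ of $u_r$. Realize each entry of the resulting tuple as a value of $\mu$ over $\{b,c\}$, using the tuple that defines $c_p$ in the $i$-th copy.
\end{proof}

We can now prove the main algorithmic result.

\begin{theorem}\label{thm:fixed}
Fix a finite group $\Gamma$ and an integer $n_H\geq2$ for every $1\neq H\leq\Gamma$. There are a constant $K$ and a polynomial time algorithm with the following input:
\begin{itemize}
\item $\Gamma$-sets $D_1,\dots,D_k$ and a presentation of a $\Gamma$-invariant set $Q\subseteq D$;
\item for every $1\neq H\leq\Gamma$, a list $\Lambda_H$ of $n_H$-ary operations on $D$ that preserve $Q$, commute with $H$, and have diagonals that commute with $\Gamma$.
\end{itemize}
Suppose that each $\Lambda_H$ $K$-interpolates some $H$-averaging operation $\rho_H$ on $D$ that preserves $Q$. Then the algorithm finds an element of $Q^\Gamma$, or correctly reports that there is none.
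\end{theorem}

\begin{proof}
We use induction on $|\Gamma|$. Local search finds an element of $Q$ if there is one. This settles the cases $\Gamma=1$ and $Q=\emptyset$. Otherwise we replace each $D_j$ by $\pr_jQ$. Interpolation will only be used on numbers of points that are bounded in terms of $\Gamma$ and the $n_H$, and we take $K$ large enough for all these uses.

Let $\cM$ be the set of unary operations on $D$ that preserve $Q$. It contains $\id$ and the constant maps with values in $Q$. The group $\Gamma$ acts on $\cM$ by conjugation, and $\cM^\Gamma$ consists of the maps that commute with $\Gamma$. Operations that preserve $Q$ act on $\cM$ pointwise, and keep there any of the properties (A1)--(A3) they have on $D$.

A \emph{reduction} is a map $\varphi\in\cM^\Gamma$ that is not injective on some $D_j$. Whenever we find one, we put $f=\varphi^\omega$ and start again with $f(Q)$, the sets $f(D_j)$ and the operations $f\circ\lambda$ for $\lambda\in\Lambda_H$. The hypotheses still hold, with $f\circ\rho_H$ in place of $\rho_H$. The set $f(Q)\subseteq Q$ has a fixed point if $Q$ does. Since $\sum_j|D_j|$ decreases, there are at most $N^2$ restarts.

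\medskip\noindent
\emph{Step 1: Making the operations idempotent.}
If some $\lambda\in\Lambda_H$ has a non-injective diagonal, this diagonal is a reduction. Otherwise each $\hat\rho_H$ is bijective as well, by interpolation on two points, and it commutes with $\Gamma$ by (A3). Put
\[
\sigma_H=\hat\rho_H^{-1}\circ\rho_H,\qquad\Omega_H=\{\hat\lambda^{-1}\circ\lambda:\lambda\in\Lambda_H\}.
\]
These operations are idempotent, preserve $Q$ and commute with $H$, and $\sigma_H$ is $H$-averaging. Let $y=\sigma_H(z)$. If $\lambda$ agrees with $\rho_H$ at $z$ and at $(y,\dots,y)$, then $\hat\lambda^{-1}(\lambda(z))=y$. So $\Omega_H$ interpolates $\sigma_H$ on any $\lfloor K/2\rfloor$ points.

\medskip\noindent
\emph{Step 2: Using the proper subgroups.}
Let
\[
T_j=D_j^\Gamma\cap\bigcap_{M\lneq\Gamma}\pr_j(Q^M).
\]
For $c\in D_j^\Gamma$, the set $\{q\in Q:q_j=c\}$ is $\Gamma$-invariant and is preserved by all $\Omega_H$ and $\sigma_H$. We apply the induction hypothesis to these sets and the groups $M\lneq\Gamma$. This computes $T_j$, and for every $c\in T_j$ and $M\lneq\Gamma$ a tuple $q\in Q^M$ with $q_j=c$.

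Clearly $Q^\Gamma=Q\cap\prod_jT_j$, so we may assume that all $T_j$ are nonempty. By the definition of $T_j$,
\begin{equation}\label{eq:T}
\text{every operation that preserves $Q$ and commutes with $\Gamma$ preserves each $T_j$.}
\end{equation}

\medskip\noindent
\emph{Step 3: Removing blockers.}
For every $j$, all distinct $b,c\in T_j$, and every proper normal subgroup $M$ of $\Gamma$, we make the following attempt. Let $\varphi\in\cM$ be the constant map with value $q$, where $q\in Q^M$ and $q_j=c$. Go through all $\Gamma$-orbits $O$ of all the sets $D_i$. For each of them look for a map $\psi\in\cM$, generated from $\id$ and $\varphi$ by $\Gamma$ and $\Omega_\Gamma$, such that
\[
\psi\text{ commutes with $\Gamma$ on $O$},\qquad\psi(b)=\psi(c)=c.
\]
This is a local search on at most $|\Gamma|+2$ points. If there is no such $\psi$, abandon the attempt. Otherwise replace $\varphi$ by $\psi$.

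Since $M$ is normal and $\Omega_\Gamma$ commutes with $\Gamma$, every generated map is again $M$-fixed, and commutes with $\Gamma$ on each orbit on which $\varphi$ does. So a completed attempt ends with a reduction.

We claim that if $\sigma_\Gamma$ has a blocker in $T$, then some attempt is completed. Let $C\subsetneq B\subseteq T_j$ be a blocker at position $v$, and let $b\in B\setminus C$. By (A2), choose an action $\theta$ of $\Gamma$ by symmetries of $\sigma_\Gamma$ that moves $v$. Let $M$ be the kernel of this action on the orbit of $v$; it is a proper normal subgroup.

Any subgroup $H\gneq M$ moves a point of this orbit. So for some $g\in\Gamma$, the action $\theta'(h)=\theta(ghg^{-1})$ of $H$ moves $v$. The stabilizer of $v$ under $\theta'$ is a proper subgroup of $H$ that contains $M$. Starting from $H=\Gamma$, we obtain in this way a chain of subgroups that descends to $M$. Compose the corresponding terms $\sigma_\Gamma[\theta',v](y,w)$ in the variable $w$, with the smallest subgroup innermost. By Lemma~\ref{lem:move}, the resulting term $\pi$ has the following property:
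\begin{equation}\label{eq:pi}
\text{if $y$ is $\Gamma$-fixed and $w$ is $M$-fixed, then $\pi(y,w)$ is $\Gamma$-fixed.}
\end{equation}

The group $\Gamma$ acts trivially on $B$, and each of the composed terms has $w$ in position $v$. Hence $w\mapsto\pi(b,w)$ maps $C$ into $C$, and has a periodic point $c\in C$. Iterating $\pi$ in its second variable gives a term $\tau$ that satisfies \eqref{eq:pi} and $\tau(b,c)=\tau(c,c)=c$.

Consider the attempt for $j,b,c,M$. At every stage $\varphi$ is $M$-fixed and sends $b$ and $c$ to $c$. Thus $\tau(\id,\varphi)$, evaluated in $\cM$, commutes with $\Gamma$ and sends $b$ and $c$ to $c$. The restrictions of the generated maps to $O\cup\{b,c\}$ form a set that is closed under $\Gamma$ and $\Omega_\Gamma$. By interpolation it is closed under $\sigma_\Gamma$, so it contains the restriction of $\tau(\id,\varphi)$. Therefore the search succeeds at every stage, which proves the claim.

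So we may assume that $\sigma_\Gamma$ has no blocker in $T$. By Lemma~\ref{lem:blocker} and interpolation, $\Omega_\Gamma$ satisfies $L_{n_\Gamma}(T,T)$. By Lemma~\ref{lem:cube} and \eqref{eq:T} we can compute an $\Omega_\Gamma$-term operation $p$ that preserves $Q$ and every $T_j$, and is an $n_\Gamma$-cube operation on every $T_j$.

\medskip\noindent
\emph{Step 4: A one-sided cube operation.}
Let $t$ be the term given by Lemma~\ref{lem:cover} for the $\Gamma$-set $\cM$ and the operations $\sigma_H$. Let $b\in T_j$, $c\in D_j$, and let $i$ be a position of $t$. Choose $q\in Q$ with $q_j=c$. By the lemma, $t$ has a value $\varphi\in\cM^\Gamma$ on a tuple whose entries are $\id$ and the constant map $q$, with the latter in position $i$. Since $b$ is $\Gamma$-fixed, evaluation at $b$ is a map $\cM\to D_j$ that respects $\Gamma$ and all $\sigma_H$. So there is a tuple $z$ over $\{b,c\}$ with $z_i=c$ and $t(z)=\varphi(b)$. By \eqref{eq:T}, $t(z)\in T_j$.

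Now consider $p*t$, and position $i$ in the copy of $t$ indexed by $S$. Pick $l\in S$. Substitute $z$ in all copies whose index contains $l$, and $(b,\dots,b)$ in the others. The value is $p_l(b,t(z))=b$. Thus, for all $b\in T_j$, $c\in D_j$ and every position, $p*t$ takes the value $b$ on some tuple over $\{b,c\}$ with $c$ in that position.

Let $n$ be the arity of $p*t$, and let $\Omega$ consist of all $\Omega_H$ and the elements of $\Gamma$. We check that $\Omega$ satisfies $L_n(T,D)$. Given pairs $(b_l,c_l)\in T_{j_l}\times D_{j_l}$ for $l\in[n]$, form a matrix whose $l$-th row is a tuple over $\{b_l,c_l\}$ as above, with $c_l$ in position $l$. Every column has the form $\chi_S(b,c)$ with $S\neq\emptyset$, and $p*t$ maps the matrix to $(b_1,\dots,b_n)$. By interpolation, $p*t$ preserves every $n$-ary relation that $\Omega$ preserves. This proves $L_n(T,D)$.

By Lemma~\ref{lem:cube} we compute an operation $u$ that preserves $Q$ and satisfies
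\begin{equation}\label{eq:onesided}
u_l(b,c)=b\qquad\text{for all } l\in[n],\ j\in[k],\ b\in T_j,\ c\in D_j.
\end{equation}

\medskip\noindent
\emph{Step 5: A cube operation.}
From now on we forget the group and look for an element of $Q\cap\prod_jT_j$. By \eqref{eq:onesided}, the map $\hat u$ and the maps $y\mapsto u_l(y,q)$ for $q\in Q$ fix every $T_j$ pointwise. They also preserve $Q$. Their behaviour on $D_j$ depends only on $q_j$, so we can test whether one of them is non-injective, and find it by local search.

If $\varphi$ is such a map, put $f=\varphi^\omega$ and replace $Q$, $D_j$, $u$, $p$ by $f(Q)$, $f(D_j)$, $f\circ u$, $f\circ p$. The set $Q\cap\prod_jT_j$ and the restrictions of $p$ to the sets $T_j$ do not change. Both operations still preserve $Q$, and \eqref{eq:onesided} still holds. After at most $N^2$ such replacements, all the maps above are bijective.

Then $u'=\hat u^{-1}\circ u$ is idempotent and preserves $Q$, and $y\mapsto u'_l(y,c)$ is a permutation of $D_j$ for every $l$ and every $c\in D_j$. Suppose that $u'$ had a blocker $C\subsetneq B$ at position $S$. For $l\in S$ and $c\in C$, the map $y\mapsto u'_l(y,c)$ would send $B$ injectively into $C$, which is impossible. So Lemmas~\ref{lem:blocker} and~\ref{lem:cube} give a cube operation on $D$, of constant arity, that preserves $Q$.

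Turn this operation and $p$ into edge operations $e$ on $D$ and $e'$ on the sets $T_j$, using the fixed terms from Section~\ref{sec:edge}. Both preserve $Q$, and Proposition~\ref{prop:two} finishes the computation.

Every step takes polynomial time or makes polynomially many recursive calls, and the depth of the recursion is bounded in terms of $\Gamma$.
\end{proof}

\section{Deciding $G$-terms}\label{sec:main}

Fix $G\leq\Sym(n)$ and a finite algebra $\algA$ with $|A|\geq2$. Let $F\leq\algA^{A^n}$ be the algebra of $n$-ary term operations, generated by the projections $x_1,\dots,x_n$. The group $G$ acts on $\algA^{A^n}$ by the automorphisms $gt=t^g$. We have $gx_v=x_{g(v)}$, and the $G$-terms are the elements of $F^G$.

If $G$ is transitive, then a $G$-term is $H$-averaging for every $1\neq H\leq G$, and Theorem~\ref{thm:fixed} can be applied directly. In general a subgroup may act trivially on some orbits. We therefore use induction on unions of orbits. For a $G$-invariant set $Y\subseteq[n]$, let
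\[
O_Y=\{a\in A^n: a\text{ is constant on every orbit of $G$ outside }Y\}.
\]
These sets were also used in \cite{KK} for products of regular groups. Every term is a $G$-term on $O_\emptyset$, and $O_{[n]}=A^n$.

For $t\in F$ and a nonempty $G$-invariant $Z\subseteq[n]$, let $t_Z((z_v)_{v\in Z})$ be the operation on $A^{A^n}$ obtained from $t$ by substituting the element $x_v$ for every variable $v\notin Z$. It preserves $F$ and acts separately on each coordinate $a\in A^n$.

\begin{lemma}\label{lem:sections}
Let $\emptyset\neq Z\subseteq Y$ be $G$-invariant, and let $t\in F$.
\begin{enumerate}
\item On the coordinates in $O_Y$, the operation $t_Z$ commutes with every $g\in G$ that fixes $Y\setminus Z$ pointwise.
\item If $t$ is a $G$-term on $O_{Y\setminus Z}$, then the diagonal of $t_Z$ commutes with $G$ on the coordinates in $O_Y$.
\item If $t$ is a $G$-term, then $g\,t_Z((z_v)_v)=t_Z((gz_{g^{-1}(v)})_v)$ for all $g\in G$, on all coordinates.
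\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $g$ is an automorphism, and for $v\notin Z$ the parameters $x_v$ and $gx_v=x_{g(v)}$ agree on $O_Y$.

(2) Write $a[y]$ for the tuple obtained from $a$ by replacing all entries in $Z$ with $y\in A$. The diagonal of $t_Z$ acts on coordinate $a$ by $y\mapsto t(a[y])$. If $a\in O_Y$, then $a[y]\in O_{Y\setminus Z}$, so $t(a^g[y])=t(a[y]^g)=t(a[y])$. Thus the diagonal acts in the same way on the coordinates $a$ and $a^g$.

(3) For any $w_1,\dots,w_n$ we have $g\,t((w_v)_v)=t((gw_v)_v)=t((gw_{g^{-1}(v)})_v)$. Now use $gx_{g^{-1}(v)}=x_v$ for $v\notin Z$.
\end{proof}

\begin{lemma}\label{lem:lists}
For every $G$-invariant $Y\subseteq[n]$ and every constant $K$, there is a polynomial time algorithm that, given $\algA$, outputs a list of $G$-terms on $O_Y$. If $\algA$ has a $G$-term, then this list $K$-interpolates some $G$-term of $\algA$.
\end{lemma}

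\begin{proof}
We use induction on $|Y|$. For $Y=\emptyset$, local search gives a list that contains a term for every element of every projection of $F$ to at most $K$ coordinates.

Let $Y\neq\emptyset$, and let $\Gamma$ be the group induced by $G$ on $Y$. The action of $G$ on $O_Y$ factors through $\Gamma$. For $1\neq H\leq\Gamma$, let $Z(H)$ be the union of the $\Gamma$-orbits in $Y$ on which $H$ acts nontrivially. Let $K_0$ be the constant of Theorem~\ref{thm:fixed} for $\Gamma$ and $n_H=|Z(H)|$, and let $K'=(K+K_0)|G|$. Below, $Z$ ranges over the nonempty $G$-invariant subsets of $Y$. For each $Z$ compute the list $L^Z$ given by the induction hypothesis for $Y\setminus Z$ and $K'$.

\medskip\noindent
\emph{The algorithm.}
Let $\mathcal N$ be the monoid generated by the diagonals of the operations $t_Z$, for all $Z$ and all $t\in L^Z$. Its members are given by tables $A^n\times A\to A$. By local search compute a list $\mathcal N_0\subseteq\mathcal N$ that $K'$-interpolates every member of $\mathcal N$.

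Let $I\subseteq A^n$ be a union of at most $K$ orbits of $G$, and let $w\colon I\to A$ be constant on each of these orbits. For each such pair put
\[
\widetilde Q=\{t\in F:t|_I=w\},\qquad Q=\pr_{O_Y}\widetilde Q.
\]
We regard $Q$ as a subset of the product of the $\Gamma$-sets $A^J$, where $J$ runs through the $G$-orbits in $O_Y$. It is $\Gamma$-invariant, and it has a presentation with $\algA_0=\algA^I$ and $A_0'=\{w\}$. The remaining orbits in $A^n$ are carried. On them, each element of $\Gamma$ acts through a chosen preimage in $G$.

For $Z=Z(H)$, let $\Lambda_H$ consist of those operations $\mu\circ t_Z$, with $\mu\in\mathcal N_0$ and $t\in L^Z$, that map $(w,\dots,w)$ to $w$ on the coordinates in $I$. They preserve $\widetilde Q$. By Lemma~\ref{lem:sections}(1) and (2), on $O_Y$ they commute with $H$ and their diagonals commute with $\Gamma$.

Run the algorithm of Theorem~\ref{thm:fixed} on these data, and abort it if a step fails or the time bound is exceeded. Any result, including its carried coordinates, is obtained from elements of $\widetilde Q$ by operations that preserve $\widetilde Q$. So it is the full table of a term operation. If it is a $G$-term on $O_Y$, add it to the output.

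There are polynomially many pairs $(I,w)$. In each call $N\leq|A|^{O(1)}$, and hence $N^\ell\leq\|\algA\|^{O(1)}$. So the running time is polynomial.

\medskip\noindent
\emph{Correctness.}
Suppose that $\algA$ has a $G$-term. Then each $L^Z$ $K'$-interpolates a $G$-term $s^Z$. Let $q_Z$ be the diagonal of $(s^Z)_Z$, and let $\mathcal S$ be the monoid generated by the maps $q_Z$. By induction on the length of a product, every member of $\mathcal S$ is $K'$-interpolated by $\mathcal N$, and so by $\mathcal N_0$.

By Lemma~\ref{lem:sections}(3), the members of $\mathcal S$ commute with $G$. So $\mathcal S$ acts on the finite nonempty set $F^G$. Choose $s\in F^G$ such that $\mathcal Ss$ is minimal under inclusion. Then for every $Z$ there is $\mu_Z\in\mathcal S$ with $\mu_Z(q_Z(s))=s$. We show that the output $K$-interpolates $s$.

Given $K$ tuples, let $I$ be the union of their orbits and let $w=s|_I$. For $Z=Z(H)$ put
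\[
\rho_H=\mu_Z\circ(s^Z)_Z.
\]
Since $\rho_H(s,\dots,s)=s$, this operation preserves $\widetilde Q$. The operations $\mu\circ t_Z$ with $\mu\in\mathcal N_0$ and $t\in L^Z$ interpolate it on any $K'$ points in $A^n\times A^Z$. At most $K|G|$ of these points are needed to ensure membership in $\Lambda_H$, and a point over a coordinate $A^J$ amounts to at most $|G|$ of them. Hence $\Lambda_H$ $K_0$-interpolates $\rho_H$ on $\prod_JA^J$.

It remains to check that $\rho_H$ is $H$-averaging on this product. Let $M$ be the pointwise stabilizer of $Y\setminus Z$ in $\Gamma$. It is normal and contains $H$. By Lemma~\ref{lem:sections}(1), $\rho_H$ commutes with $M$, which gives (A1). Lemma~\ref{lem:sections}(3) gives (A3). Comparing the two shows that every element of $M$, acting on $Z$, is a symmetry of $\rho_H$. For $v\in Z$, the group $H$ moves some point $g^{-1}(v)$ of the $\Gamma$-orbit of $v$. So $h\mapsto ghg^{-1}$ is an action of $H$ by symmetries of $\rho_H$ that moves $v$. This is (A2).

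Thus Theorem~\ref{thm:fixed} applies. As $s\in\widetilde Q$, the set $Q^\Gamma$ is nonempty. So the call for $(I,w)$ returns a $G$-term on $O_Y$ that agrees with $s$ on $I$.
\end{proof}

\begin{theorem}\label{thm:main}
For every permutation group $G\leq\Sym(n)$, the problem $\Decide(\Sigma_G)$ is in $\mathsf P$. Moreover, if a finite algebra has a $G$-term, then the table of one can be computed in polynomial time.
\end{theorem}

\begin{proof}
One-element algebras are trivial. For the others, apply Lemma~\ref{lem:lists} with $Y=[n]$ and $K=1$. Every member of the resulting list is a $G$-term, and the list is nonempty if a $G$-term exists.
\end{proof}

In particular this covers all the conditions for which the local-global property was disproved in \cite{KK}.

\begin{corollary}
For every fixed $n$, we can decide in polynomial time whether a finite algebra has
\begin{enumerate}
\item an $n$-ary symmetric term;
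\item an $n$-ary block-symmetric term with prescribed blocks;
\item an $n$-ary term invariant under the alternating group, or under the dihedral group.
\end{enumerate}
\end{corollary}

\section{Discussion and open problems}\label{sec:discussion}

Theorem~\ref{thm:main} answers the question of Kazda and Kompatscher about symmetric terms, for both arbitrary and idempotent algebras. They also asked whether the restriction to idempotent algebras can change the complexity of deciding a height~1 condition. For the conditions $\Sigma_G$ both versions are in $\mathsf P$; we have not addressed other height~1 conditions.

The degree of our polynomial bound grows very quickly with $G$, and we have made no attempt to lower it. This leads to the following question.

\begin{question}
Is there a constant $c$ such that, for every $G$, the problem $\Decide(\Sigma_G)$ can be solved in time $O(\|\algA\|^c)$, with the implied constant depending on $G$?
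\end{question}

For direct products of regular groups, the local-global argument yields a circuit of polynomial size for a $G$-term \cite{KK}. Our algorithm repeatedly uses operations it has already computed as new gates. This keeps their tables small, but a circuit over the basic operations of $\algA$ may become exponentially large.

\begin{question}
Let $G$ be fixed. Does every finite algebra $\algA$ with a $G$-term have one that is computed by a circuit of size polynomial in $\|\algA\|$?
\end{question}

\end{document}
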